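\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\newtheorem{recoll}[thm]{Recollection}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ul}{\underline}
\newcommand{\EM}[1]{\rH\ul{#1}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TCR}{\mathrm{TCR}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[THR of perfectoid rings via tilting]{Real Topological Hochschild Homology of Perfectoid Rings via Tilting}
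\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hornbostel and Park that computes $\THR$ of perfectoid rings. We show that $\THR$ modulo $p$ does not change under tilting. The theorem then follows from the case of $\F_p$ by lifting a single homotopy class.
\end{abstract}
\maketitle

\section{Introduction}

This note revisits the main computation of Hornbostel and Park \cite{HP}, which determines the real topological Hochschild homology $\THR$ of a perfectoid ring. Their result refines the periodicity theorem of Bhatt, Morrow, and Scholze \cite[Theorem 6.1]{BMS19}. It is the starting point for Park's motivic filtrations on $\THR$ and $\TCR$ \cite{Par23}, see also \cite{AKQ}.

\medskip

Our aim is a simpler proof of the following statement, which is \cite[Theorem 1.2]{HP}. Here $\sigma$ is the sign representation, $\EM{R}$ is the Eilenberg-MacLane spectrum of the constant Mackey functor, and $T_B(S^{1+\sigma})$ is the free associative $B$-algebra on $S^{1+\sigma}$.

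\begin{thm}[see Theorem \ref{main}]\label{intro main}
Let $p$ be any prime, and let $R$ be a perfectoid ring. Then $\pi_{1+\sigma}\THR(R;\Z_p)$ is a free $R$-module of rank one, and every generator $\tilde u$ induces an equivalence of associative $\Z/2$-equivariant ring spectra
\[
T_{\EM{R}}(S^{1+\sigma})=\bigoplus_{n=0}^\infty \Sigma^{n+n\sigma}\EM{R}
\xrightarrow{\ \simeq\ }
\THR(R;\Z_p).
\]
Homomorphisms of perfectoid rings send generators to generators, and the equivalence is natural in $(R,\tilde u)$.
\end{thm}

The equivalence in \cite{HP} is also defined by choosing $\tilde u$. Remark \ref{naturality} gives a formulation without this choice.

The proof in \cite{HP} uses a real Hochschild-Kostant-Rosenberg filtration and its completeness, which for $p=2$ is \cite[Theorem 6.20]{Par23}. It further needs a finiteness theorem for $\THR(\Z)$, pseudo-coherent complexes of Mackey functors, and an induction over the slices. We replace all of these by a comparison of $R$ with its tilt $R^\flat$.

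\begin{thm}[see Lemma \ref{same quotient} and Theorem \ref{tilting}]
There is a normed $\Z/2$-spectrum $D$ under both $\EM{R}$ and $\EM{R^\flat}$, equivalent to $\EM{R}/p$ as an $\EM{R}$-module, and an equivalence of $D$-algebras
\[
\THR(R)\wedge_{\EM{R}}D\simeq \THR(R^\flat)\wedge_{\EM{R^\flat}}D.
\]
\end{thm}

The reason is simple. Both $R$ and $R^\flat$ are algebras over $S=\Sphere[t^{1/p^\infty}]$, and they have the same derived quotient $D$ by $t$. Modulo $p$, one may compute $\THR$ relative to $S$, and relative $\THR$ commutes with base change. So both sides are $\THR$ of $D$ relative to $S/t$. Since $R^\flat$ is a perfect $\F_p$-algebra, this gives Theorem \ref{intro main} modulo $p$. It remains to lift the generator, and the group containing the obstruction vanishes.

The one substantial theorem that we quote is the computation of $\THR(\F_p)$ by Dotto, Moi, Patchkoria, and Reeh \cite{DMPR21}, on which \cite{HP} relies as well. We use no result of \cite{HP} or \cite{Par23}. Nor do we assume \cite[Theorem 6.1]{BMS19}: periodicity of $\THH(R;\Z_p)$ follows from Theorem \ref{intro main} by forgetting the involution. The argument treats rings with and without $p$-torsion at once. The real Hochschild-Kostant-Rosenberg theorem of \cite{HP} is of independent interest, and we do not reprove it.

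\medskip

Our method has non-equivariant predecessors. The base $\Sphere[t^{1/p^\infty}]$ and the non-equivariant form of Lemma \ref{perfect base} come from \cite[section 11]{BMS19}. The closest argument that we know computes $\THH$ of a complete discrete valuation ring relative to $\Sphere[z]$ by setting $z=0$. See Krause and Nikolaus \cite[Theorem 3.1]{KN22}, who attribute this result to Bhatt, Lurie, and Scholze. There one arrives at the residue field, whereas we arrive at a derived quotient that $R$ shares with $R^\flat$. Lemma \ref{perfect} is known, see \cite[Remark 5.15]{DMP} and \cite[Proposition 6.26]{QS}, and we include its short proof. In other directions, Mao \cite{Mao} computes $\THH$ of perfectoid rings using Thom spectra, and Quinn and Zhu \cite{QZ} refine the multiplicative structure in the computation of $\THR(\F_p)$.

\medskip

We fix a prime $p$. Ordinary rings and monoids are commutative and carry the trivial involution. Smash products and quotients of spectra are derived. For a genuine $\Z/2$-spectrum $X$, we set $\pi_{m+n\sigma}X:=\pi_m((\Sigma^{-n\sigma}X)^{\Z/2})$, and we call $X$ \emph{$m$-connective} if its homotopy Mackey functors vanish in degrees below $m$.

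\section{Recollection on normed spectra and THR}

Let $\NAlg^{\Z/2}$ be the $\infty$-category of normed $\Z/2$-spectra, modelled by commutative orthogonal $\Z/2$-ring spectra \cite{HHR}. Its pushouts are relative smash products. The forgetful functor $i^*\colon \NAlg^{\Z/2}\to\CAlg(\Sp)$ has a left adjoint $N$, the norm. On $\Sp^{\Z/2}$, the functor $i^*$ and the geometric fixed point functor $\Phi$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. Moreover $\Phi N\simeq \id$.

\begin{recoll}\label{rings}
For a ring $B$, the reduced linearizations $\widetilde{B}[S^V]$ form a commutative orthogonal ring spectrum that models $\EM{B}$ \cite{dS03}. For a pointed monoid $M$, the spaces $M\wedge S^V$ form a commutative orthogonal ring spectrum $\Sigma^\infty M$. A map of pointed monoids $M\to (B,\cdot,0)$ induces $\Sigma^\infty M\to \EM{B}$. These constructions are strictly functorial, so commutative diagrams of monoids and rings give diagrams in $\NAlg^{\Z/2}$. We need three elementary facts.
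\begin{enumerate}
\item If $b\in B$ is a nonzerodivisor, then $\EM{B/b}$ is the cofiber of $b$ on $\EM{B}$. Hence $\EM{C}\wedge_{\EM{B}}\EM{B/b}\simeq \EM{C/b}$ for every $B$-algebra $C$ in which $b$ remains a nonzerodivisor.
\item The ring $\pi_0\Phi\EM{B}$ is the cokernel $B/2$ of the transfer. Thus $\Phi$ kills all $\EM{B}$-modules if $2$ is invertible in $B$. Applying $\Phi$ to the counit $N\rH B\to \EM{B}$ gives a map $\rH B\to\Phi\EM{B}$. On $\pi_0$, this is the norm $b\mapsto b^2$ followed by reduction modulo $2$.
\item We have $(\Sigma^{-\sigma}\EM{B})^{\Z/2}\simeq 0$, since this spectrum is the fiber of the restriction $\EM{B}^{\Z/2}\to i^*\EM{B}$. For $n\geq 0$, the spectrum $\Sigma^{m+n\sigma}\EM{B}$ is $m$-connective.
\end{enumerate}
\end{recoll}

\begin{df}
For a map $C\to B$ in $\NAlg^{\Z/2}$, we set as in \cite{DMPR21} and \cite{HP}
\[
\THR(B):=B\wedge_{Ni^*B}B,
\qquad
\HR(B/C):=\THR(B)\wedge_{\THR(C)}C.
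\]
The second formula uses the augmentation $\varepsilon\colon\THR(C)\to C$ given by multiplication. We regard both objects as $B$-algebras through the inclusion $\eta\colon B\to \THR(B)$ of the second factor. Note that $\varepsilon\eta\simeq\id$. For a ring $B$, we write $\THR(B)$ for $\THR(\EM{B})$, and $\THR(B;\Z_p)$ for its $p$-completion $\lim_n\THR(B)/p^n$.
\end{df}

The functors $N$ and $i^*$ preserve the initial object and pushouts, hence so does $\THR$. Therefore, for a map $C\to C'$ and $B':=B\wedge_C C'$, the natural map of $B'$-algebras
\begin{equation}\label{base change}
\HR(B/C)\wedge_B B'\to \HR(B'/C')
\end{equation}
is an equivalence. Indeed, both sides are $\THR(B)\wedge_{\THR(C)}C'$.

\begin{thm}[{\cite[Theorem 5.15]{DMPR21}}]\label{Fp}
There is a class $u\in\pi_{1+\sigma}\THR(\F_p)$ such that the induced map of associative $\EM{\F_p}$-algebras $T_{\EM{\F_p}}(S^{1+\sigma})\to \THR(\F_p)$ is an equivalence.
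\end{thm}

\section{Real Hochschild homology over a perfect base}

\begin{lem}\label{perfect}
For a perfect $\F_p$-algebra $B$, the natural map
\[
\THR(\F_p)\wedge_{\EM{\F_p}}\EM{B}\to\THR(B)
\]
is an equivalence.
\end{lem}
\begin{proof}
After applying $i^*$, we have a map of connective $\THH(\F_p)$-modules. It is enough to test it after base change to $\pi_0\THH(\F_p)=\F_p$, where it becomes $B\to\HH(B/\F_p)$. This is an equivalence because the cotangent complex of a perfect $\F_p$-algebra vanishes (see also \cite[Proposition 2.1]{KN22}).

If $p$ is odd, then $\Phi$ kills both sides by Recollection \ref{rings}(2). Suppose $p=2$. Our map is obtained by applying $-\wedge_{N\rH B}\EM{B}$ to
\[
e\colon \EM{\F_2}\wedge_{N\rH\F_2}N\rH B\to\EM{B},
\]
so it suffices to show that $\Phi e$ is an equivalence. Put $V_*:=\pi_*\Phi\EM{\F_2}$. The source $\Phi\EM{\F_2}\wedge_{\rH\F_2}\rH B$ of $\Phi e$ has homotopy ring $V_*\otimes_{\F_2}B$. So does its target, since a basis of $B$ exhibits $\EM{B}$ as a sum of copies of $\EM{\F_2}$. By Recollection \ref{rings}(2), the map $\pi_*\Phi e$ sends $v\otimes b$ to $v\otimes b^2$. It is bijective since $B$ is perfect.
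\end{proof}

\begin{const}\label{S}
Let $M$ be the pointed monoid consisting of $0$ and the symbols $t^r$ for $r\in\Z[1/p]$ with $r\geq 0$. Let $M'$ be its quotient in which $t^r=0$ for $r\geq 1$. We obtain a map in $\NAlg^{\Z/2}$
\[
S:=\Sigma^\infty M=\Sphere[t^{1/p^\infty}]\longrightarrow S':=\Sigma^\infty M'.
\]
Multiplication by $t$ is injective on $M$, so $S'$ is the cofiber of $t\colon S\to S$ as an $S$-module. Thus $Y\wedge_S S'$ is the cofiber of $t$ on $Y$ for every $S$-module $Y$.
\end{const}

\begin{lem}\label{perfect base}
The map $\id\wedge\varepsilon\colon\EM{\F_p}\wedge\THR(S)\to\EM{\F_p}\wedge S$ is an equivalence.
\end{lem}
\begin{proof}
The ring $B:=\F_p[t^{1/p^\infty}]$ is perfect, and $\EM{B}\simeq\EM{\F_p}\wedge S$. For this $B$, the equivalence of Lemma \ref{perfect} is
\[
\id\wedge\eta\colon \THR(\F_p)\wedge S\to\THR(\F_p)\wedge\THR(S).
\]
As $\EM{\F_p}$ is a retract of $\THR(\F_p)$, the map $\eta$ is also an equivalence after smashing with $\EM{\F_p}$. Now use $\varepsilon\eta\simeq\id$.
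\end{proof}

The next result says that the reduction of $\THR(B)$ modulo $t$ only depends on the $S'$-algebra $B/t$, as long as the latter has characteristic $p$.

\begin{prop}\label{invariance}
Let $S\to B$ be a map in $\NAlg^{\Z/2}$, and put $D:=B\wedge_S S'$. If there exists a map $\EM{\F_p}\to D$ in $\NAlg^{\Z/2}$, then the natural map of $D$-algebras
\[
\THR(B)\wedge_B D\to\HR(D/S')
\]
is an equivalence.
\end{prop}
\begin{proof}
Put $Y:=\THR(B)\wedge_B D$. By \eqref{base change}, we may replace the target with
\[
\HR(B/S)\wedge_B D\simeq Y\wedge_{\THR(S)}S.
\]
Our map is then the pushout of $\varepsilon\colon\THR(S)\to S$ along $\THR(S)\to\THR(B)\to Y$. Since $Y$ receives a map from $\EM{\F_p}$, this composite factors through the coproduct $\EM{\F_p}\wedge\THR(S)$. Hence our map is a pushout of the equivalence of Lemma \ref{perfect base}.
\end{proof}

\section{THR of perfectoid rings}

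The proof of the main theorem now takes three steps.
\begin{enumerate}
\item Lemma \ref{same quotient} shows that $R$ and $R^\flat$ have the same reduction modulo $t$.
\item Theorem \ref{tilting} deduces the value of $\THR(R)$ modulo $p$.
\item Theorem \ref{main} lifts the generator and concludes by $p$-completeness.
\end{enumerate}

\begin{recoll}\label{perfectoid}
Let $R$ be a perfectoid ring in the sense of \cite[Definition 3.5]{BMS18}. It is $p$-complete, and its tilt $R^\flat:=\lim_{x\mapsto x^p}R/p$ is a perfect $\F_p$-algebra. Put $A:=W(R^\flat)$. Fontaine's map $\theta\colon A\to R$ is surjective, and its kernel is generated by a nonzerodivisor. An element of $\ker\theta$ is a generator if and only if it has the form
\[
\xi=[\varpi]+pa\quad\text{with }\varpi\in R^\flat\text{ and }a\in A^\times.
\]
See \cite[Lemmas 3.9, 3.10, Remark 3.11]{BMS18} for these facts.

We fix such a $\xi$. The map $M\to A$ given by $t^r\mapsto[\varpi^r]$ makes $\EM{A}$ a normed $S$-algebra, and hence also $\EM{R}$ and $\EM{R^\flat}$. The image $-p\,\theta(a)$ of $t$ in $R$ is a unit multiple of $p$.
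\end{recoll}

The following lemma is a derived form of the usual isomorphism $R/p\cong R^\flat/\varpi$.

\begin{lem}\label{same quotient}
There is an equivalence of normed $S'$-algebras
\[
\EM{R}\wedge_S S'\simeq\EM{R^\flat}\wedge_S S'.
\]
\end{lem}
\begin{proof}
Consider the rings
\[
P:=\Z[t^{1/p^\infty},x],\quad P_1:=P/(t+x),\quad P_2:=P/(x),\quad P_0:=P/(t,x),
\]
and the map $P\to A$ given by $t^r\mapsto[\varpi^r]$ and $x\mapsto pa$. It sends the nonzerodivisors $t+x$ and $x$ to the nonzerodivisors $\xi$ and $pa$. Recollection \ref{rings}(1) gives
\[
\EM{R}\simeq\EM{A}\wedge_{\EM{P}}\EM{P_1},
\qquad
\EM{R^\flat}\simeq\EM{A}\wedge_{\EM{P}}\EM{P_2}.
\]
The composite $M\to P\to P_0$ factors through $M'$. For $j=1,2$, we therefore have a map $\EM{P_j}\wedge_S S'\to\EM{P_0}$ under $\EM{P}\wedge_S S'$. It is an equivalence, since $t$ is a nonzerodivisor in $P_j\cong\Z[t^{1/p^\infty}]$ with quotient $P_0$. Thus both $S'$-algebras in the statement are equivalent to $\EM{A}\wedge_{\EM{P}}\EM{P_0}$.
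\end{proof}

We write $D$ for this common $S'$-algebra. It is an $\EM{\F_p}$-algebra through $R^\flat$. Since $t$ is a unit multiple of $p$ in $R$, we have for every $\EM{R}$-module $Y$ a natural equivalence under $Y$
\begin{equation}\label{mod p}
Y\wedge_{\EM{R}}D\simeq Y/p.
\end{equation}

\begin{thm}\label{tilting}
There are equivalences of $D$-algebras
\begin{align*}
\THR(R)\wedge_{\EM{R}}D
\simeq\HR(D/S')
&\simeq\THR(R^\flat)\wedge_{\EM{R^\flat}}D
\\
&\simeq\THR(\F_p)\wedge_{\EM{\F_p}}D
\simeq T_D(S^{1+\sigma}),
\end{align*}
natural in the pair $(R,\xi)$. The first three are equivalences of normed algebras, and the last is one of associative algebras.
\end{thm}
\begin{proof}
The first two are Proposition \ref{invariance} for $B=\EM{R}$ and $B=\EM{R^\flat}$. The third is Lemma \ref{perfect}, and the last is Theorem \ref{Fp}. All maps involved, including those in Lemma \ref{same quotient}, are natural in $(R,\xi)$.
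\end{proof}

\begin{thm}\label{main}
Let $R$ be a perfectoid ring. Then $L_R:=\pi_{1+\sigma}\THR(R;\Z_p)$ is a free $R$-module of rank one. For every generator $\tilde u$, the induced map of associative $\EM{R}$-algebras
\[
f_{\tilde u}\colon T_{\EM{R}}(S^{1+\sigma})\to\THR(R;\Z_p)
\]
is an equivalence. A homomorphism $g\colon R\to R'$ of perfectoid rings sends $\tilde u$ to a generator of $L_{R'}$, and it is compatible with $f_{\tilde u}$ and $f_{g(\tilde u)}$.
\end{thm}
\begin{proof}
Put $X:=\THR(R;\Z_p)$. The map $\THR(R)\to X$ is an equivalence modulo $p$. By \eqref{mod p} and Theorem \ref{tilting}, the $D$-algebra $X\wedge_{\EM{R}}D$ is free on the class $\bar u$ corresponding to $u\in\pi_{1+\sigma}\THR(\F_p)$. In particular,
\[
X/p\simeq\bigoplus_{n=0}^\infty\Sigma^{n+n\sigma}\EM{R}/p.
\]

We first lift $\bar u$ to $X$. By Recollection \ref{rings}(3), the group $\pi_\sigma$ vanishes on every summand: for $n=0$ use the first assertion there, and for $n\geq1$ use that $\Sigma^{n+(n-1)\sigma}\EM{R}$ is $1$-connective. So we have an exact sequence
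\[
\pi_{1+\sigma}X\to\pi_{1+\sigma}(X/p)\to\pi_\sigma X\xrightarrow{\,p\,}\pi_\sigma X\to 0.
\]
Since $X$ is $p$-complete, the tower $\cdots\xrightarrow{p}X\xrightarrow{p}X$ has trivial limit. By the Milnor sequence, so does the tower $\cdots\xrightarrow{p}\pi_\sigma X\xrightarrow{p}\pi_\sigma X$. Its maps are surjective, whence $\pi_\sigma X=0$. Therefore $\bar u$ lifts to $\pi_{1+\sigma}X$.

Let $\tilde u$ be any lift. The base change of $f_{\tilde u}$ to $D$ is the map $T_D(S^{1+\sigma})\to X\wedge_{\EM{R}}D$ defined by $\bar u$. Hence $f_{\tilde u}$ is an equivalence modulo $p$. Each $\Sigma^{n+n\sigma}\EM{R}$ is $p$-complete and $n$-connective, so the source of $f_{\tilde u}$ is the product of its summands and is $p$-complete. It follows that $f_{\tilde u}$ is an equivalence.

By Recollection \ref{rings}(3), only the summand with $n=1$ contributes to $\pi_{1+\sigma}$. Thus $L_R$ is free on $\tilde u$. Multiplying $\tilde u$ by a unit of $R$ changes $f_{\tilde u}$ by an automorphism of its source, so every generator gives an equivalence.

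Finally, consider $g\colon R\to R'$. The image $\xi'$ of $\xi$ in $W(R'^\flat)$ generates the kernel of Fontaine's map for $R'$ by Recollection \ref{perfectoid}. By the naturality in Theorem \ref{tilting}, $g$ sends a lift of the class $\bar u$ for $(R,\xi)$ to a lift of the class $\bar u$ for $(R',\xi')$. Hence it sends one generator, and so every generator, to a generator. The compatibility with $f_{\tilde u}$ and $f_{g(\tilde u)}$ is the universal property of the free algebra.
\end{proof}

In particular, the $2n$th slice of $\THR(R;\Z_p)$ is $\Sigma^{n+n\sigma}\EM{R}$ for $n\geq0$, and all other slices vanish. So $\THR(R;\Z_p)$ is very even in the terminology of \cite{HP}.

\begin{rmk}\label{naturality}
Fix a perfectoid ring $R_0$ and a generator of $L_{R_0}$. For perfectoid $R_0$-algebras $R$, Theorem \ref{main} shows that the composite
\[
T_{\EM{R_0}}(S^{1+\sigma})\wedge_{\EM{R_0}}\EM{R}
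\to\THR(R_0;\Z_p)\wedge_{\EM{R_0}}\EM{R}
\to\THR(R;\Z_p)
\]
is an equivalence of functors of $R$.

One can also avoid all choices. Since $L_R$ is free, its identity map determines a homotopy class of $\EM{R}$-module maps $\Sigma^{1+\sigma}\EM{L_R}\to\THR(R;\Z_p)$. By Theorem \ref{main}, this extends to an equivalence of associative $\EM{R}$-algebras
\[
\bigoplus_{n=0}^\infty\Sigma^{n+n\sigma}\EM{L_R^{\otimes n}}\simeq\THR(R;\Z_p),
\]
natural up to homotopy for all homomorphisms of perfectoid rings.

The twist by $L_R$ cannot be removed. Restriction identifies $L_R$ with $\pi_2\THH(R;\Z_p)$, which is $\ker\theta/(\ker\theta)^2$ by \cite[Theorem 6.1]{BMS19}. If $R$ is the $p$-completion of $\Z_p[\zeta_{p^\infty}]$, then $L_R[1/p]$ is the Tate twist $R[1/p](1)$, which has no nonzero Galois invariants \cite{Tate}. So there is no choice of generator that is compatible with all automorphisms of $R$.
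\end{rmk}

\end{document}
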